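\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE A smooth eel of infinite length in one formula}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract} Daniilidis, Deville and Durand-Cartagena proved that
for $\lambda=1/\sqrt5$ the unit ball of $\R^3$ contains a convergent curve of
infinite length with the $\lambda$-cone property ($\lambda$-eel). We give a
short proof, in which one explicit formula replaces their construction by blocks.
The new curve is $C^\infty$-smooth and works for every $\lambda>1/\sqrt{10}$.
Independently, we give short proofs of their two finite length theorems, for
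$\lambda$-curves in $\R^d$ with $\lambda<1/d$ and for planar curves with the
$\lambda$-cone property.

\tableofcontents

\section{Introduction}

A curve is self-expanded if it never gets closer to a point that it has already
visited. With the opposite orientation these are the self-contracted curves of
\cite{DLS}, which include the gradient orbits of quasiconvex functions. In a
Euclidean space they have finite length as soon as they are bounded
(\cite{MP}, \cite{DDDL}, \cite{LMV}), and the same is true in any finite
dimensional normed space (\cite{ST}). Daniilidis, Deville and Durand-Cartagena
\cite{DDD} examined whether this survives the following two relaxations.

\begin{definition}
Let $-1\le\lambda<1$, let $I\subset\R$ be an interval and let $\gamma:I\to\R^d$.

(i) $\gamma$ is a \emph{$\lambda$-curve} if, whenever $t_1\le t_2\le t_3$,
\begin{equation}\label{lcurve}
\|\gamma(t_1)-\gamma(t_2)\|\le\|\gamma(t_1)-\gamma(t_3)\|
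+\lambda\|\gamma(t_2)-\gamma(t_3)\|.
\end{equation}

(ii) $\gamma$ has the \emph{$\lambda$-cone property} if it is continuous and
injective, and
\begin{equation}\label{cone}
\langle q,\gamma(u)-\gamma(t)\rangle\le\lambda\|\gamma(u)-\gamma(t)\|
\qquad\text{for all }u<t\text{ and }q\in\sec^+(t).
\end{equation}
Here $\sec^+(t)$ is the set of cluster points of
$(\gamma(s)-\gamma(t))/\|\gamma(s)-\gamma(t)\|$ as $s\searrow t$.

(iii) $\gamma$ is a \emph{$\lambda$-eel} if it satisfies (ii) and has a nonzero
right derivative $\gamma'(t)$ at every point. The only vector $q$ in
\eqref{cone} is then $\gamma'(t)/\|\gamma'(t)\|$.
\end{definition}

(Injectivity is implicit in \cite[Definition~2.5]{DDD}, where \eqref{cone} is
written with normalized chords.) All three conditions become weaker as
$\lambda$ increases.

The main construction of \cite{DDD}, Theorem~4.2 there, is a bounded convergent
$1/\sqrt5$-eel of infinite length in $\R^3$. It has three stages. First, helices
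are tested against themselves, their axis, a thin cylinder and a radial segment.
Next, finitely many coaxial helices are joined into a long block. Finally,
infinitely many shrinking blocks are linked by segments, which requires one more
estimate, for remote cylinders. We are not aware of any other proof. Later work
deals with $\lambda$-curves in metric spaces (\cite{DT}) and with related
classes of planar curves (\cite{LLMV}).

We keep the geometric idea of \cite{DDD}: the curve spirals up and down around
an axis, each time much farther from it than before. The new ingredient is to
replace the cylinders by a single inflating horn with an infinitely flat tip.
There are then no blocks to build, rescale or glue, and the position of the whole
past is controlled by one inequality, \eqref{key} below. We prove the following.

\begin{itemize}
\item For every $\lambda>1/\sqrt{10}$, the unit ball of $\R^3$ contains a
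convergent $C^\infty$-smooth $\lambda$-eel of infinite length
(Theorem~\ref{main}).
\end{itemize}

This contains \cite[Theorem~4.2]{DDD} and confirms the expectation, stated there,
that the example can be made $C^\infty$. Since $1/\sqrt{10}<1/3$, it also settles
for eels in $\R^3$ the range $\lambda\in[1/3,1/\sqrt5)$ left open in \cite{DDD}.
We do not claim that $1/\sqrt{10}$ is optimal. The proof is entirely contained in
Section~\ref{s:eel}. The last two sections do not depend on it, and shorten the
proofs of the two positive results \cite[Theorems~3.5 and~5.3]{DDD}:

\begin{itemize}
\item for $\lambda<1/d$, bounded $\lambda$-curves in $\R^d$, continuous or not,
have finite length (Theorem~\ref{rect});
\item for $\lambda<1$, bounded planar curves with the $\lambda$-cone property
have finite length (Theorem~\ref{plane}).
\end{itemize}

\medskip
\textbf{Notation.} The norm $\|\cdot\|$ is Euclidean and $\mathbb S^{d-1}$ is its
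unit sphere. We write $\Gamma=\gamma(I)$. The length $\ell(\gamma)$ is the
supremum of the sums $\sum_k\|\gamma(t_k)-\gamma(t_{k-1})\|$ over
$t_0<\dots<t_m$ in $I$, and $\gamma$ is rectifiable if its length is locally
finite. Statements of \cite{DDD} are numbered as in the arXiv version.

\section{An eel of infinite length}\label{s:eel}

\begin{theorem}[smooth eel of infinite length]\label{main}
Let $1/\sqrt{10}<\lambda<1$, for instance $\lambda=1/\sqrt5$. There is a
$C^\infty$-smooth $\lambda$-eel $\gamma:[0,+\infty)\to\R^3$ of infinite length,
contained in the unit ball, such that $\lim_{t\to\infty}\gamma(t)=0$.
\end{theorem}

\subsection{A spiral on an inflating horn}

After a shift of the parameter we may work on $[2,+\infty)$. Choose a
$C^\infty$ function $z$ on this interval such that
\begin{equation}\label{height}
0<z(t)\le\frac1t,\qquad
z\text{ is monotone on every interval of length }1,\qquad
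\int_2^\infty|z'|=\infty.
\end{equation}
For example, let $h_n=1/(4n)$ for odd $n$ and $h_n=1/(8n)$ for even $n$. Let $z$
equal $h_n$ on $[2n,2n+1]$ and pass smoothly and monotonically from $h_n$ to
$h_{n+1}$ on $[2n+1,2n+2]$, for $n\ge1$.

Fix $a\ge10$ and put $\delta=2ae^{-a}$, so that $e^{-a}<\delta<10^{-3}$.
The curve is
\begin{equation}\label{curve}
\gamma=(r\cos\theta,\ r\sin\theta,\ z),\qquad
r(t)=e^{a(t-2/z(t))},\qquad
\theta(t)=3\int_2^t\frac{|z'|}{r}.
\end{equation}
It is $C^\infty$, because $z'$ does not change sign near any given point. It is
injective, because $u<t$ and $z(u)=z(t)$ imply $r(u)<r(t)$.

At time $t$ the curve lies on the horn whose radius at height $\zeta$ is
$f_t(\zeta)=e^{a(t-2/\zeta)}$. This horn inflates by the factor $e^a$ per unit of
time, yet it is still very thin below the height $1/t$.

\begin{lemma}[control of the radius]
For $2\le u\le t$ we have
\begin{equation}\label{key}
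r(u)\le e^{-a(t-u)}\,r(t)+\delta\,|z(u)-z(t)|.
\end{equation}
Moreover,
\begin{equation}\label{slope}
r\le\delta z\qquad\text{and}\qquad r'>-\delta|z'|.
\end{equation}
\end{lemma}

\noindent\textit{Proof.} The function $y^2e^{-ay}$ decreases on $[1,\infty)$.
Hence, for $0<\zeta\le1/u$,
\[
0<f_u'(\zeta)=2a\zeta^{-2}e^{a(u-2/\zeta)}\le2a\zeta^{-2}e^{-a/\zeta}\le\delta .
\]
Both $z(u)$ and $z(t)$ lie in $(0,1/u]$, while $f_u(z(u))=r(u)$ and
$f_u(z(t))=e^{-a(t-u)}r(t)$. So \eqref{key} is the mean value inequality for
$f_u$. The same derivative bound gives \eqref{slope}, since $f_t(0^+)=0$ and
$r'(t)=ar(t)+f_t'(z(t))z'(t)$.\hfill$\square$

\subsection{Verification of the cone property}

We shall use the inequality
\begin{equation}\label{sine}
-\sin s\le s/4\qquad(s\ge0),
\end{equation}
which also underlies \cite[Lemma~4.4]{DDD}. It is clear for $s\le\pi$ and for
$s\ge4$, and in between $-\sin s\le s-\pi\le s/4$.

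\medskip

\noindent\textit{Proof of Theorem~\ref{main}.} By \eqref{height} and
\eqref{slope} we have $\|\gamma(t)\|\le(1+\delta)/t$ and
$\ell(\gamma)\ge\int|z'|=\infty$. Thus $\gamma$ stays in the unit ball, tends to
$0$ and has infinite length.

Fix $u<t$ and set $s=\theta(t)-\theta(u)\ge0$ and $D=\|\gamma(u)-\gamma(t)\|$.
Below, $r'$, $z'$ and $\gamma'$ are evaluated at $t$. In the orthonormal
cylindrical frame (radial, angular, vertical) at $\gamma(t)$ we have
$\gamma'=(r',\,3|z'|,\,z')$ and $\gamma(u)-\gamma(t)=(X,Y,Z)$, where
\[
X=r(u)\cos s-r(t),\qquad Y=-r(u)\sin s,\qquad Z=z(u)-z(t).
\]
In particular $\|\gamma'\|\ge\sqrt{10}\,|z'|$, and $\gamma'\ne0$ by
\eqref{slope}. We claim that
\begin{equation}\label{two}
r'X\le\delta\|\gamma'\|D\qquad\text{and}\qquad
3|z'|Y+z'Z\le(1+9\delta)|z'|D.
\end{equation}
If $r'\ge0$, the first inequality holds because $X\le r(u)-r(t)\le\delta D$ by
\eqref{key}. If $r'<0$, it holds because $|r'|\le\delta|z'|$ by \eqref{slope}.
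For the second one we distinguish two cases.

\smallskip
\emph{Case $t-u\ge1$: the old past is close to the axis.} Since
$r(t)\le r(u)+D$, inequality \eqref{key} gives
$r(u)\le\delta(r(u)+D)+\delta D$. Hence $Y\le r(u)\le3\delta D$. Together with
$|Z|\le D$, this proves the claim.

\smallskip
\emph{Case $t-u<1$: the recent past lies behind.} Here $z$ is monotone on
$[u,u+1]$, so $z'Z=-|z'||Z|$. Let $m$ be the minimum of $r$ on $[u,t]$.
By this monotonicity, \eqref{key} and \eqref{curve} give
\[
0\le r(u)-m\le\delta|Z|\qquad\text{and}\qquad ms\le\int_u^t r\theta'=3|Z|.
\]
So $Y\le-m\sin s+\delta|Z|\le\frac34|Z|+\delta D$ by \eqref{sine}. Using the
Cauchy--Schwarz inequality we get
\[
3Y-|Z|=\Bigl(\frac35Y+\frac45|Z|\Bigr)+\frac{12}5\Bigl(Y-\frac34|Z|\Bigr)
\le(1+3\delta)D,
\]
which proves the claim in this case too.

\smallskip
Adding the two inequalities in \eqref{two}, we obtain
\[
\langle\gamma'(t),\gamma(u)-\gamma(t)\rangle
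\le\Bigl(\delta+\frac{1+9\delta}{\sqrt{10}}\Bigr)\|\gamma'\|D
\le\Bigl(\frac1{\sqrt{10}}+4\delta\Bigr)\|\gamma'(t)\|\,\|\gamma(u)-\gamma(t)\|.
\]
It remains to take $a$ so large that $1/\sqrt{10}+4\delta\le\lambda$. For
$\lambda\ge1/3$, and in particular for $\lambda=1/\sqrt5$, the value $a=10$
suffices.\hfill$\square$

\section{Finite length of $\lambda$-curves}

Given $\rho>0$, call $\gamma:I\to\R^d$ \emph{$\rho$-pointed} if for every $t\in I$
there is $\xi_t\in\mathbb S^{d-1}$ such that
\begin{equation}\label{pointed}
\langle\xi_t,\gamma(t)-\gamma(u)\rangle\ge\rho\,\|\gamma(t)-\gamma(u)\|
\qquad\text{for all }u<t.
\end{equation}
Measuring the progress of a curve by its projections goes back to \cite{MP} and
\cite{DDDL}, and a finite net of directions is used in \cite{DDD}. We sort the
times according to such a net, as in the usual cone criterion for rectifiability
(\cite[Chapter~15]{M}). A telescoping sum then takes the place of the secants,
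the polar cones and the transfinite induction of \cite{DDD}.

\begin{lemma}[sorting the times]\label{sort}
If $\gamma$ is $\rho$-pointed, there are unit vectors $v_1,\dots,v_N$, with
$N=N(d,\rho)$, and a partition $I=I_1\cup\dots\cup I_N$ such that
\begin{equation}\label{graph}
\|\gamma(t)-\gamma(u)\|\le\frac2\rho\,\langle v_i,\gamma(t)-\gamma(u)\rangle
\qquad\text{for all }t\in I_i\text{ and all }u<t.
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Take a finite $\rho/2$-net $v_1,\dots,v_N$ of
$\mathbb S^{d-1}$, and put $t$ in $I_i$ for the first $i$ with
$\|\xi_t-v_i\|\le\rho/2$.\hfill$\square$

\medskip
The next lemma is a quantitative form of
\cite[Proposition~2.4 and Lemma~3.1]{DDD}.

\begin{lemma}\label{jung}
For $0\le\lambda<1/d$, every $\lambda$-curve in $\R^d$ is $\rho$-pointed with
$\rho=\sqrt{(1-d\lambda)/(d+1)}$.
\end{lemma}

\noindent\textit{Proof.} Fix $t$. For $u\le u'<t$ put $x=\gamma(t)-\gamma(u)$ and
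$y=\gamma(t)-\gamma(u')$. Squaring the inequality
$\|x-y\|\le\|x\|+\lambda\|y\|$, which is \eqref{lcurve}, gives
$\langle x,y\rangle\ge-\lambda\|x\|\|y\|$. Let $\Sigma$ be the set of directions
of the nonzero vectors $\gamma(t)-\gamma(u)$, $u<t$. We may assume that it is
nonempty. By Carath\'eodory's theorem, any $p\in\operatorname{conv}\Sigma$ is a
convex combination $\sum_{i=0}^dc_iw_i$ of elements of $\Sigma$, so
\[
\|p\|^2\ge\sum_ic_i^2-\lambda\sum_{i\ne j}c_ic_j
=(1+\lambda)\sum_ic_i^2-\lambda\ge\frac{1+\lambda}{d+1}-\lambda=\rho^2.
\]
The point $p_0$ of $\overline{\operatorname{conv}}\,\Sigma$ nearest to $0$
satisfies $\langle p_0,w\rangle\ge\|p_0\|^2\ge\rho\|p_0\|$ for all $w\in\Sigma$.
Take $\xi_t=p_0/\|p_0\|$.\hfill$\square$

\begin{theorem}[$\lambda$-curves]\label{rect}
For $\lambda<1/d$, every $\lambda$-curve $\gamma:I\to\R^d$ is rectifiable and
satisfies $\ell(\gamma)\le C(d,\lambda)\operatorname{diam}\Gamma$.
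\end{theorem}

\noindent\textit{Proof.} We may assume $\lambda\ge0$. By \eqref{lcurve} and the
triangle inequality,
\begin{equation}\label{turn}
\|\gamma(t_3)-\gamma(t_2)\|\le\frac2{1-\lambda}\|\gamma(t_3)-\gamma(t_1)\|
\qquad(t_1\le t_2\le t_3).
\end{equation}
In particular $\gamma$ is bounded on compact intervals, so it is enough to prove
the length estimate. Apply Lemmas~\ref{jung} and~\ref{sort}. Let $t_0<\dots<t_m$
and $x_k=\gamma(t_k)$. For a fixed $i$, let $k_1<k_2<\cdots$ be the indices
$k\ge1$ with $t_k\in I_i$, and let $k_0=0$. Since $k_{j-1}\le k_j-1$,
inequalities \eqref{turn} and \eqref{graph} give
\[
\sum_j\|x_{k_j}-x_{k_j-1}\|
\le\frac4{\rho(1-\lambda)}\sum_j\langle v_i,x_{k_j}-x_{k_{j-1}}\rangle
\le\frac{4\operatorname{diam}\Gamma}{\rho(1-\lambda)}.
\]
Summing over $i$ gives the result with $C=4N/(\rho(1-\lambda))$.\hfill$\square$

\section{The cone property in the plane}

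Planar curves that are $\rho$-pointed are, up to orientation, the generalized
self-approaching curves, whose length was estimated in \cite{AAIKLR}. We show
that the $\lambda$-cone property forces a planar curve into this class. Instead
of the Jordan curve arguments of \cite{DDD}, we use the angle of the chords, a
device from Hopf's proof of the turning tangent theorem (\cite{H}).

\begin{lemma}\label{wedge}
Let $0\le\lambda<1$ and $\beta=\pi-\arccos\lambda$. Every planar curve with the
$\lambda$-cone property is $\cos(\beta/2)$-pointed.
\end{lemma}

\noindent\textit{Proof.} Identify $\R^2$ with $\mathbb C$, and let $\varphi(u,t)$
be a continuous argument of $\gamma(t)-\gamma(u)$ on the convex set
$\{(u,t)\in I^2:u<t\}$. Since $\beta<\pi$ and $\varphi(\cdot,t)$ has connected
range, \eqref{cone} says that each $q\in\sec^+(t)$ has an argument $\vartheta$
with
\begin{equation}\label{lift}
|\varphi(u,t)-\vartheta|\le\beta\qquad\text{for all }u<t.
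\end{equation}
Fix $u<v$ and put $\Delta(t)=\varphi(u,t)-\varphi(v,t)$ for $t>v$. It suffices to
prove $|\Delta|\le\beta$. Indeed, the range of $\varphi(\cdot,t)$ then lies in an
interval $[\psi-\beta/2,\psi+\beta/2]$, and $\xi_t=e^{i\psi}$ satisfies
\eqref{pointed}.

\smallskip
\emph{Initial value.} Choose $t_k\searrow v$ such that the direction of
$\gamma(t_k)-\gamma(v)$ tends to some $q=e^{i\vartheta}$, with $\vartheta$ as in
\eqref{lift} at time $v$. For large $k$, the half-line $\gamma(t_k)+\R_+q$ lies
in the open cone $\gamma(v)+\{y:\langle q,y\rangle>\lambda\|y\|\}$, which misses
$\gamma([u,v])$ by \eqref{cone}. So $\varphi(\cdot,t_k)$ omits the values
$\vartheta\pm\pi$ on $[u,v]$. As
$\varphi(u,t_k)\to\varphi(u,v)\in[\vartheta-\beta,\vartheta+\beta]$, it follows
that $|\varphi(v,t_k)-\vartheta|<\pi$ for large $k$. Hence
$\varphi(v,t_k)\to\vartheta$, and
$\Delta(t_k)\to\varphi(u,v)-\vartheta\in[-\beta,\beta]$.

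\smallskip
\emph{Propagation.} Suppose that $\Delta(t)>c>\beta$ for some $t>v$. By the
previous step there is $\tau\in(v,t)$ with $\Delta(\tau)=c$ and $\Delta>c$ on
$(\tau,t]$. Choose $\tau_k\searrow\tau$ such that the direction of
$\gamma(\tau_k)-\gamma(\tau)$ tends to some $e^{i\vartheta}$, now with $\vartheta$
as in \eqref{lift} at time $\tau$. Since $\Delta(\tau)>\beta$, \eqref{lift}
forces
\[
\vartheta-\pi<\varphi(v,\tau)<\vartheta<\varphi(u,\tau)<\vartheta+\pi .
\]
Differentiating the argument function, we find
\[
\lim_{k\to\infty}\frac{\Delta(\tau_k)-\Delta(\tau)}{\|\gamma(\tau_k)-\gamma(\tau)\|}
=\frac{\sin(\vartheta-\varphi(u,\tau))}{\|\gamma(\tau)-\gamma(u)\|}
-\frac{\sin(\vartheta-\varphi(v,\tau))}{\|\gamma(\tau)-\gamma(v)\|}<0,
\]
which contradicts $\Delta(\tau_k)>c$. Thus $\Delta\le\beta$, and symmetrically
$\Delta\ge-\beta$.\hfill$\square$

\begin{theorem}[planar curves]\label{plane}
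For $\lambda<1$, every planar curve with the $\lambda$-cone property, and in
particular every planar $\lambda$-eel, satisfies
$\ell(\gamma)\le C(\lambda)\operatorname{diam}\Gamma$.
\end{theorem}

\noindent\textit{Proof.} We may assume that $\lambda\ge0$ and that $\Gamma$ is
bounded. Apply Lemmas~\ref{wedge} and~\ref{sort} with $\rho=\cos(\beta/2)$. By
\eqref{graph}, the map $\langle v_i,\cdot\rangle$ has a $(2/\rho)$-Lipschitz
inverse on $\gamma(I_i)$. So the one-dimensional Hausdorff measure of $\Gamma$
satisfies $\mathcal H^1(\Gamma)\le(2N/\rho)\operatorname{diam}\Gamma$.

For $t_0<\dots<t_m$, the arcs $\gamma([t_{k-1},t_k])$ share only endpoints.
Projecting each of them onto the line of its chord shows that its measure is at
least $\|\gamma(t_k)-\gamma(t_{k-1})\|$. Therefore
$\ell(\gamma)\le\mathcal H^1(\Gamma)$.\hfill$\square$

\end{document}
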